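\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\cCp{\cC^{\bullet}}
\def\tcC{\widetilde{\cC}}
\def\tcG{\widetilde{\cG}}
\def\Set{\mathrm{Set}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\vx{\mathbf{x}}

\begin{document}
\title{Counting subcritical graphs without singularity analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drmota, Fusy, Kang, Kraus and Ru\'e proved that the number of unlabelled graphs on $n$ vertices in a subcritical class is
$$c\,n^{-5/2}\gamma^n(1+o(1)),$$
and that the number of labelled graphs divided by $n!$ has the same form. We give a short, self-contained proof. One application of Lagrange inversion writes the number of graphs, unrooted and not necessarily connected, as a sum over the number of fixed points of an automorphism. This is a Riemann sum for a Gaussian integral. We also show that two of the four conditions defining unlabelled subcriticality are redundant, which shortens the proof that cacti, outerplanar graphs and series-parallel graphs are subcritical.
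\end{abstract}

\maketitle

\section{Introduction}
The asymptotic number of unlabelled trees was found by Otter~\cite{Otter}. The same exponent $-5/2$ appeared later for labelled series-parallel graphs~\cite{BGKN} and for unlabelled outerplanar graphs~\cite{BFKV07}. Drmota, Fusy, Kang, Kraus and Ru\'e~\cite[Theorems 8 and 13]{DFKKR} explained this by proving that every \emph{subcritical} class satisfies
\begin{equation}\label{eq:main}
g_n=c\,n^{-5/2}\gamma^n(1+o(1)),
\end{equation}
where $g_n$ is either the number of unlabelled graphs on $n$ vertices or the number of labelled ones divided by $n!$.

Their proof in the unlabelled case has several stages. A theorem on functional equations gives a square-root expansion for rooted connected graphs, first in one variable and then in two. The bivariate expansion is integrated to remove the root, restricted to the diagonal, and exponentiated to allow disconnected graphs. A transfer theorem then extracts coefficients. The root can also be removed by the dissymmetry theorem~\cite{CFKS} or by cycle pointing~\cite{BFKV11,St17}, but these routes still start from the asymptotic analysis of the rooted class.

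In this paper we prove \eqref{eq:main} without a singular expansion, an analytic continuation, or any preliminary estimate for rooted or connected graphs. In the unlabelled case the proof has two steps. First, Lagrange inversion gives the exact formula
\begin{equation}\label{eq:exact}
g_n=[z^n]G_0(z)+\sum_{k=1}^n\frac1{k^2}\,[y^{k-1}z^{n-k}]\,H(y,z)\,e^{k\,h(y,z)}
\end{equation}
with explicit series $G_0$, $H$ and $h$. The $k$th term accounts for the automorphisms with $k$ fixed points. Second, dominated convergence evaluates the sum. About $\sqrt n$ terms matter, each of order $n^{-3}\gamma^n$, which gives the exponent $-5/2$. In the labelled case only the term $k=n$ is present. Apart from P\'olya theory and Lagrange inversion, the proof uses only calculus, and it gives $c$ explicitly.

Several of the ideas have appeared before. Marking fixed points by a separate variable comes from~\cite{DFKKR}. The closest earlier proof is Stufler's derivation of Otter's formula~\cite{St25}, which also sums over the number of fixed points. It uses the description of an automorphism of a tree as a labelled tree with independent decorations, and it quotes local limit theorems for randomly stopped sums. The extension to subcritical classes in that paper compares random rooted and unrooted graphs and draws on the singular expansions of~\cite{DFKKR}. Symmetries of rooted graphs were related to two-type branching processes in~\cite{St18,St17}. For such processes Janson, Riordan and Warnke~\cite{JRW} combine Lagrange inversion, a double Fourier integral and a summation; see also~\cite{BR}. Our Lemma~\ref{lem:gauss} follows their plan, and it is short because we need only the leading term and the power in \eqref{eq:exact} is an exponential. Our contribution is formula \eqref{eq:exact}, which handles unrooting and disconnected graphs at once, and its direct evaluation.

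We add two complements, which the proof of \eqref{eq:main} does not use. The hypothesis on automorphisms without fixed points, made in~\cite{DFKKR} and kept in~\cite{St17,St25}, turns out to follow from the other hypotheses. This yields a short proof of~\cite[Theorem 15]{DFKKR}, that cacti, outerplanar graphs and series-parallel graphs are subcritical. The limit laws for graph parameters in~\cite{DFKKR} are separate results and are not treated here.

\medskip\noindent
\textbf{Outline of the paper.} Section~\ref{sec:pre} fixes notation and Section~\ref{sec:tools} proves the lemmas on power series. The estimate \eqref{eq:main} is deduced in Section~\ref{sec:lab} for labelled classes and in Section~\ref{sec:unl} for unlabelled ones. Section~\ref{sec:ex} treats the examples.

\section{Graph classes and their counting series}\label{sec:pre}

\subsection{Counting series}
For a class $\cA$ closed under relabelling, let $\cA(z)$ be the exponential generating function of its labelled members and $\widetilde{\cA}(z)$ the ordinary generating function of its isomorphism classes. The cycle index sum $Z_\cA(s_1,s_2,\ldots)$ is the sum of $s_1^{c_1}s_2^{c_2}\cdots/n!$ over all pairs of a member with labels $1,\ldots,n$ and an automorphism of it, where $c_i$ is the number of cycles of length $i$ on the labels. The rooted class $\cA^\bullet$ has a distinguished labelled vertex. The derived class $\cA'$ has a distinguished unlabelled vertex. We use the standard rules~\cite{BLL}: $Z$ respects sums and products, and
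\begin{gather*}
\widetilde{\cA}(z)=Z_\cA(z,z^2,\ldots),\qquad
Z_{\cA^\bullet}=s_1\frac{\partial Z_\cA}{\partial s_1},\qquad
Z_{\Set}=\exp\Big(\sum\nolimits_{i\ge1}s_i/i\Big),\\
Z_{\cA\circ\mathcal F}=Z_\cA\big(Z_{\mathcal F}(s_1,s_2,\ldots),Z_{\mathcal F}(s_2,s_4,\ldots),\ldots\big).
\end{gather*}

Series with nonnegative coefficients are evaluated in $[0,\infty]$, and $\preceq$ denotes coefficientwise inequality. A series \emph{converges beyond} a point with positive coordinates if it converges absolutely at some point whose coordinates are all strictly larger. For a series $a(z)$ with nonnegative coefficients and $a(0)=0$ we write
$$a^*(z)=\sum\nolimits_{i\ge2}a(z^i)/i.$$
Since $a(x)\le a(\rho)\,x/\rho$ for $0\le x\le\rho$, we have:
\begin{equation}\label{eq:star}
\text{if $0<\rho<1$ and $a(\rho)<\infty$, then $a^*(z)<\infty$ for $0\le z<\sqrt\rho$.}
\end{equation}

\subsection{Block-decomposition}
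Throughout, $\cG$ is a \emph{block-stable} class of simple graphs: it contains the single vertex and the single edge, and a graph lies in $\cG$ exactly when its blocks do. In particular $\cG$ contains all forests. Let $\cC$ be the subclass of connected graphs and $\cB$ that of $2$-connected graphs, including the single edge. With $\cZ$ denoting one labelled vertex, the classical decompositions into components and blocks are
\begin{equation}\label{eq:dec}
\cG=\Set(\cC),\qquad \cCp=\cZ\cdot\Set(\cB'\circ\cCp).
\end{equation}

\section{Tools}\label{sec:tools}

\subsection{The critical point}
\begin{lem}\label{lem:iter}
Let $F(w,\vx)$, with $\vx=(x_1,\ldots,x_d)$, be a series with nonnegative coefficients that is divisible by $x_1$. Let $Y(\vx)$ be the series solving $Y=F(Y,\vx)$. Let $\vx_0$ have positive coordinates and suppose that $w_0=Y(\vx_0)\in(0,\infty)$.
\begin{enumerate}
\item If $Y_{x_1}(\vx_0)<\infty$, then $F_w(w_0,\vx_0)<1$.
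\item If $F_w(w_0,\vx_0)<1$ and $F$ converges beyond $(w_0,\vx_0)$, then $Y$ converges beyond $\vx_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) At $\vx_0$ we have $Y_{x_1}=F_wY_{x_1}+F_{x_1}$ and $F_{x_1}\ge F/x_1>0$.

(2) For some $w$ slightly larger than $w_0$ we have $F(w,\vx_0)<w$. By continuity, $F(w,\vx)\le w$ for some $\vx$ with all coordinates larger than those of $\vx_0$. The iterates $Y_0=0$, $Y_{m+1}=F(Y_m,\cdot)$ increase coefficientwise to $Y$, and $Y_m(\vx)\le w$ by induction. Hence $Y(\vx)\le w$.
\end{proof}

For the rest of this section, $h(y,z)\succeq y$ is a series with $h(0,0)=0$, and $f(z)$ is the solution of
\begin{equation}\label{eq:f}
f(z)=z\,e^{h(f(z),z)}.
\end{equation}
We assume that $f$ has radius of convergence $\rho>0$, and we put $\tau=f(\rho)$.

\begin{lem}\label{lem:crit}
We have $\tau\le1$, $\rho\le1/e$, $\tau=\rho\,e^{h(\tau,\rho)}$ and $\tau h_y(\tau,\rho)\le1$. If $h$ converges beyond $(\tau,\rho)$, then $\tau h_y(\tau,\rho)=1$.
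\end{lem}
\begin{proof}
Take $F(w,z)=ze^{h(w,z)}$. For $0<z<\rho$, Lemma~\ref{lem:iter}(1) gives $z\le f(z)\le f(z)h_y(f(z),z)<1$. Now let $z\uparrow\rho$, here and in \eqref{eq:f}, and note that $\rho\le\tau e^{-\tau}\le1/e$. If $h$ converges beyond $(\tau,\rho)$ and $\tau h_y(\tau,\rho)<1$, then $f$ converges beyond $\rho$ by Lemma~\ref{lem:iter}(2), which is impossible.
\end{proof}

\subsection{An exact formula}
We use Lagrange inversion in the following form~\cite[Appendix A.6]{FS}. Let $\phi(y)$ and $\Gamma(y)$ be series over a field of characteristic zero, with $\phi(0)\ne0$, and let $R=s\,\phi(R)$. Then $k\,[s^k]\Gamma(R)=[y^{k-1}]\Gamma'(y)\phi(y)^k$ for $k\ge1$. Our field is that of formal Laurent series in $z$.

\begin{lem}\label{lem:lagrange}
Let $R(s,z)$ solve $R=s\,e^{h(R,z)}$, and let $G(s,z)$ be a series with $sG_s=RG$. Put $G_0(z)=G(0,z)$ and
$$W(y,z)=y-\int_0^y u\,h_y(u,z)\dd u,\qquad H(y,z)=G_0(z)\,\frac{\partial}{\partial y}\big(y\,e^{W(y,z)}\big).$$
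Then
$$[s^k]\,G=\frac1{k^2}\,[y^{k-1}]\,H\,e^{kh}\qquad(k\ge1).$$
If $h$ and $G_0$ converge beyond $(\tau,\rho)$, then so does $H$, and $H(\tau,\rho)$ is the value of the series $G(z,z)$ at $z=\rho$.
\end{lem}
\begin{proof}
Logarithmic differentiation of $R=se^{h(R,z)}$ gives $(1-Rh_y)\,sR_s=R$. Since $W_y=1-yh_y$, this says that $s\frac{\partial}{\partial s}W(R,z)=R$. So $Ge^{-W(R,z)}$ does not depend on $s$, and
$$G=G_0\,e^{W(R,z)},\qquad sG_s=G_0\,R\,e^{W(R,z)}.$$
Lagrange inversion applied to the second identity gives the formula.

The convergence of $H$ is clear from its definition. By Lemma~\ref{lem:crit} we have $W_y(\tau,\rho)=0$, so $H(\tau,\rho)=G_0(\rho)e^{W(\tau,\rho)}$. As $R(z,z)=f(z)$, this is the value of $G(z,z)$ at $\rho$.
\end{proof}

\subsection{A Gaussian sum}
Suppose now that $h$ converges beyond $(\tau,\rho)$. Put $w_{jm}=\tau^j\rho^m[y^jz^m]h$, so that $\sum j\,w_{jm}=1$ by Lemma~\ref{lem:crit}. Define
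\begin{equation}\label{eq:const}
\mu=1+\rho\,h_z(\tau,\rho),\qquad \sigma^2=1+\tau^2h_{yy}(\tau,\rho)=\sum j^2w_{jm}.
\end{equation}
Since $\tau=\rho e^{h(\tau,\rho)}$, at the point $(y,z)=(\tau e^\alpha,\rho e^\beta)$ we have
$$\frac{z\,e^{h(y,z)}}{y}=e^{\psi(\alpha,\beta)},\qquad\text{where}\quad
\psi(\alpha,\beta)=\beta-\alpha+\sum w_{jm}\big(e^{j\alpha+m\beta}-1\big).$$
Near the origin,
\begin{equation}\label{eq:taylor}
\psi(\alpha,\beta)=\mu\beta+\tfrac12V(\alpha,\beta)+O(|\alpha|^3+|\beta|^3),\qquad V(\alpha,\beta)=\sum w_{jm}(j\alpha+m\beta)^2 .
\end{equation}

\begin{lem}\label{lem:gauss}
Suppose that $h$ and a series $H(y,z)$ converge beyond $(\tau,\rho)$, and that $z^2$ and $z^3$ have positive coefficients in $h$. Then
$$\lim_{n\to\infty}n^{5/2}\rho^n\sum_{k=1}^n\frac1{k^2}\,[y^{k-1}z^{n-k}]\,H\,e^{kh}=\frac{\tau H(\tau,\rho)\,\mu^{3/2}}{\sigma\sqrt{2\pi}}.$$
\end{lem}
\begin{proof}
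Below, $K$ and $\kappa$ are positive constants that may change from line to line. Put
$$p_{n,k}=\rho^n[y^{k-1}z^{n-k}]\,He^{kh},\qquad x_{n,k}=\frac{k\mu-n}{\sqrt n}.$$
For small real $\delta$, coefficient extraction on the torus $y=\tau e^{\ii\theta}$, $z=\rho e^{\delta+\ii t}$ gives
\begin{equation}\label{eq:fourier}
p_{n,k}=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}yH(y,z)\,e^{k\psi(\ii\theta,\delta+\ii t)-n(\delta+\ii t)}\dd\theta\dd t .
\end{equation}
On this torus $yH$ is bounded, and
\begin{equation}\label{eq:bound}
\begin{split}
\operatorname{Re}\psi(\ii\theta,\delta+\ii t)&=\psi(0,\delta)-\sum w_{jm}e^{m\delta}\big(1-\cos(j\theta+mt)\big)\\
&\le\mu\delta+K\delta^2-\kappa(\theta^2+t^2).
\end{split}
\end{equation}
For the inequality, use \eqref{eq:taylor} and keep only the terms $w_{10},w_{02},w_{03}>0$ of the sum. These terms also show that $V$ is positive definite and that $\mu>1$.

\emph{Upper bound.} Let $n$ be large and $k\le n$. Choose $\delta=\pm n^{-1/2}$ so that $(k\mu-n)\delta=-|x_{n,k}|$. Then \eqref{eq:fourier} and \eqref{eq:bound} give $|p_{n,k}|\le Kk^{-1}e^{-|x_{n,k}|}$. Either $n/k\le2\mu$, or $|x_{n,k}|\ge\sqrt n/2$ and hence $n/k\le4x_{n,k}^2$. In both cases
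\begin{equation}\label{eq:dom}
n^3k^{-2}|p_{n,k}|\le K(n/k)^3e^{-|x_{n,k}|}\le Ke^{-|x_{n,k}|/2}.
\end{equation}

\emph{Limit.} Let $n\to\infty$ with $x_{n,k}\to x$, so that $n/k\to\mu$. In \eqref{eq:fourier} take $\delta=0$ and $(\theta,t)=(u,v)/\sqrt n$. By \eqref{eq:taylor} the exponent tends to $\ii xv-V(u,v)/(2\mu)$. By \eqref{eq:bound} the integrand is bounded by $Ke^{-\kappa(u^2+v^2)}$. Hence
\begin{equation}\label{eq:lim}
n^3k^{-2}p_{n,k}\to\mu^2\tau H(\tau,\rho)\,N(x),\qquad
N(x)=\frac1{4\pi^2}\iint_{\mathbb R^2}e^{\ii xv-V(u,v)/(2\mu)}\dd u\dd v .
\end{equation}
The function $N$ is a Gaussian. Fourier inversion and $V(u,0)=\sigma^2u^2$ give
$$\int_{\mathbb R} N(x)\dd x=\frac1{2\pi}\int_{\mathbb R} e^{-\sigma^2u^2/(2\mu)}\dd u=\frac{\sqrt\mu}{\sigma\sqrt{2\pi}}.$$

\emph{Summation.} Consider the step function equal to $n^3k^{-2}p_{n,k}$ on $[x_{n,k},x_{n,k+1})$ for $1\le k\le n$, and to $0$ elsewhere. The intervals have length $\mu/\sqrt n$, so its integral is $\mu\,n^{5/2}\sum_{k}k^{-2}p_{n,k}$. Since $\mu>1$, their union exhausts $\mathbb R$ as $n\to\infty$. By \eqref{eq:dom}, \eqref{eq:lim} and dominated convergence, the integral tends to $\mu^2\tau H(\tau,\rho)\int N$. Dividing by $\mu$ proves the lemma.
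\end{proof}

\section{The labelled case}\label{sec:lab}
By \eqref{eq:dec}, the series $f(z)=\cCp(z)$ satisfies \eqref{eq:f} with $h=\cB'(y)$, and $h\succeq y$ because $\cB$ contains the single edge. Let $\rho$ be the radius of convergence of $f$ and $\tau=f(\rho)$.

\begin{definition}[\cite{DFKKR}]
The labelled class $\cG$ is \emph{subcritical} if $\tau$ is smaller than the radius of convergence of $\cB'(y)$.
\end{definition}

In that case $\rho>0$. Indeed, for small $w>0$ and $z=we^{-h(w)}$, the iteration in the proof of Lemma~\ref{lem:iter} gives $f(z)\le w$.

\begin{thm}\label{thm:lab}
If the labelled class $\cG$ is subcritical, then $g_n=[z^n]\cG(z)$ satisfies \eqref{eq:main} with
$$\gamma=\frac1\rho\ge e,\qquad c=\frac{\tau\,\cG(\rho)}{\sigma\sqrt{2\pi}}\in(0,\infty),\qquad \sigma^2=1+\tau^2\cB'''(\tau).$$
\end{thm}
\begin{proof}
From $\cG(s)=\exp\cC(s)$ we get $s\,\cG'(s)=\cCp(s)\,\cG(s)$. So Lemma~\ref{lem:lagrange} applies with $G=\cG(s)$ and $G_0=1$, and with $y=\tau e^{\ii\theta}$ it gives
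$$n^2\rho^ng_n=\rho^n[y^{n-1}]He^{nh}=\frac1{2\pi}\int_{-\pi}^{\pi}yH(y)\,e^{n\psi(\ii\theta,0)}\dd\theta .$$
Here $\psi(\ii\theta,0)=-\sigma^2\theta^2/2+O(|\theta|^3)$ and $\operatorname{Re}\psi(\ii\theta,0)\le-\tau(1-\cos\theta)$. Put $\theta=u/\sqrt n$. By dominated convergence the right side is asymptotic to $\tau H(\tau)/(\sigma\sqrt{2\pi n})$. Finally, $H(\tau)=\cG(\rho)$ by Lemma~\ref{lem:lagrange}, and $\gamma\ge e$ by Lemma~\ref{lem:crit}.
\end{proof}

\section{The unlabelled case}\label{sec:unl}

\subsection{Definition of subcriticality}
Now let $f(z)=\widetilde{\cCp}(z)$, with radius of convergence $\rho$, and let $\tau=f(\rho)$. Put
\begin{gather*}
B(y,z)=Z_{\cB'}(y,f(z^2),f(z^3),\ldots),\qquad b(z)=B(f(z),z),\\
h(y,z)=B(y,z)+b^*(z),\qquad q(z)=Z_\cC(0,z^2,z^3,\ldots).
\end{gather*}
(In~\cite{DFKKR} the series $B$ and $b^*$ are called $g$ and $A$.) By \eqref{eq:dec}, $f$ satisfies \eqref{eq:f}. The single edge gives $B\succeq y$ and $b\succeq z$, so
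\begin{equation}\label{eq:edge}
h(y,z)\succeq y+z^2/2+z^3/3.
\end{equation}

\begin{definition}[{\cite[Definition 10]{DFKKR}}]\label{def:unl}
The unlabelled class $\tcG$ is \emph{subcritical} if
\begin{itemize}
\item[(i)] $\rho>0$;
\item[(ii)] $B$ is analytic at $(\tau,\rho)$, that is, it converges beyond this point;
\item[(iii)] $b^*$ converges beyond $\rho$;
\item[(iv)] $q$ converges beyond $\rho$.
\end{itemize}
\end{definition}

\subsection{The asymptotic estimate}
\begin{thm}\label{thm:unl}
If the unlabelled class $\tcG$ is subcritical, then $g_n=[z^n]\tcG(z)$ satisfies \eqref{eq:main} with
$$\gamma=\frac1\rho\ge\gamma^*,\qquad c=\frac{\tau\,\tcG(\rho)\,\mu^{3/2}}{\sigma\sqrt{2\pi}}\in(0,\infty).$$
Here $\mu$ and $\sigma$ are given by \eqref{eq:const}, and $\gamma^*\approx2.95576$ is the growth rate of unlabelled forests.
\end{thm}
\begin{proof}
Mark fixed points by $s$ and all other vertices by $z$, setting
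$$G(s,z)=Z_\cG(s,z^2,z^3,\ldots),\qquad R(s,z)=Z_{\cCp}(s,z^2,z^3,\ldots).$$
The decompositions \eqref{eq:dec} give
$$G=\exp\big(Z_\cC(s,z^2,z^3,\ldots)+\tcC^{\,*}(z)\big),\qquad R=s\,e^{h(R,z)}.$$
Hence $sG_s=RG$, and Lemma~\ref{lem:lagrange} applies with $G_0=\exp(q+\tcC^{\,*})$. Since $\tcG(z)=G(z,z)$, it gives the exact formula \eqref{eq:exact}.

By (ii) and (iii), $h$ converges beyond $(\tau,\rho)$. By (iv), and by \eqref{eq:star} applied to $\tcC\preceq f$, the series $G_0$ converges beyond $\rho$. So the first term of \eqref{eq:exact} is exponentially smaller than $\rho^{-n}$. In view of \eqref{eq:edge}, Lemma~\ref{lem:gauss} evaluates the sum, and $H(\tau,\rho)=\tcG(\rho)$ by Lemma~\ref{lem:lagrange}. Finally $\gamma\ge\gamma^*$ because $\cG$ contains all forests.
\end{proof}

\begin{rk}
Lagrange inversion also gives $[s^k]Z_\cC(s,z^2,\ldots)=k^{-2}[y^{k-1}]e^{kh}$. So connected graphs satisfy \eqref{eq:exact} with $H=1$ and with $q$ in place of $G_0$, and they satisfy \eqref{eq:main} with the factor $\tcG(\rho)$ removed from $c$. For trees $\tau=\sigma=1$, and we recover Otter's constant in the form $\mu^{3/2}/\sqrt{2\pi}$ found in~\cite{St25}.
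\end{rk}

\subsection{A criterion for subcriticality}
We use P\'olya's theorem~\cite{BLL} in the following form. Give each colour $T$ of a countable set a weight $x_T\ge0$, and give an object whose labelled vertices are coloured the product of the weights of its colours. Then the isomorphism classes of coloured members of $\cA$ have total weight $Z_\cA(\sum x_T,\sum x_T^2,\ldots)$.

We take as colours the unlabelled rooted connected graphs $T$ of the class, with $x_T=\lambda\rho^{|T|}$. Coloured derived blocks then have total weight
$$M(\lambda)=Z_{\cB'}\big(\lambda f(\rho),\lambda^2f(\rho^2),\lambda^3f(\rho^3),\ldots\big).$$

\begin{lem}\label{lem:criterion}
Suppose that $\rho>0$. Then $\tcG$ is subcritical if and only if $M(\lambda)<\infty$ for some $\lambda>1$. Moreover, in Definition~\ref{def:unl}, conditions \textup{(iii)} and \textup{(iv)} follow from \textup{(i)} and \textup{(ii)}.
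\end{lem}
\begin{proof}
By Lemma~\ref{lem:crit} we have $\rho<1$ and $b(\rho)\le h(\tau,\rho)<\infty$, so (iii) holds by \eqref{eq:star}. Since $\lambda^if(\rho^i)\le f((\lambda\rho)^i)$ for $\lambda>1$, we have $M(\lambda)\le B(\lambda\tau,\lambda\rho)$. So (ii) implies that $M(\lambda)<\infty$ for some $\lambda>1$. It remains to deduce (ii) and (iv) from this finiteness.

The function $f(x)/x$ is uniformly continuous and at least $1$ on $[0,\rho]$. Also $r^i\to\rho^i$ uniformly in $i$ as $r\downarrow\rho$. So for some $r>\rho$,
$$f(r^i)\le\lambda\,(r/\rho)^if(\rho^i)\le\lambda^if(\rho^i)\qquad\text{for all }i\ge2 .$$
Hence $B(\lambda\tau,r)\le M(\lambda)$, which is (ii).

An automorphism of a connected graph fixes the centre of its block tree, which is a cut-vertex or a block. If it fixes no vertex, it is therefore an automorphism of the graph with one block marked. Connected graphs with a marked block form the class $\cB\circ\cCp$, so
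$$q(r)\le Z_\cB\big(0,f(r^2),f(r^3),\ldots\big)\le Z_\cB\big(\lambda f(\rho),\lambda^2f(\rho^2),\ldots\big)\le\lambda\tau M(\lambda).$$
The last step is P\'olya's theorem: every coloured block arises from a coloured derived block by colouring the distinguished vertex. This proves (iv).
\end{proof}

\section{Examples}\label{sec:ex}
A \emph{cactus} is a graph whose blocks are edges or cycles. An \emph{outerplanar} graph is one whose blocks are edges or dissections of polygons. A \emph{series-parallel} graph is one with no $K_4$ minor.

\begin{thm}\label{thm:ex}
The classes of cacti, outerplanar graphs and series-parallel graphs are subcritical, both labelled and unlabelled. Hence each satisfies \eqref{eq:main}.
\end{thm}

These are classes of planar graphs, and the number of planar maps with $m$ edges is at most exponential in $m$~\cite{Tutte}. So $\rho>0$, and Lemma~\ref{lem:crit} gives
\begin{equation}\label{eq:finite}
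B_y(\tau,\rho)\le1/\tau<\infty .
\end{equation}
By Lemma~\ref{lem:criterion} it suffices to find $\lambda>1$ with $M(\lambda)<\infty$. The use of \eqref{eq:finite}, and the construction behind \eqref{eq:net} below, are taken from~\cite{DFKKR}. Our criterion makes it unnecessary to compute the symmetries of blocks or to consider automorphisms that exchange the poles of a network.

We write out the unlabelled case. For the labelled case, set $s_i=0$ for $i\ge2$ in every cycle index sum. Then $B=\cB'(y)$ and $M(\lambda)=\cB'(\lambda\tau)$, the series $U$ below is $0$, and each comparison of coloured objects becomes the same comparison of labelled objects.

\subsection{Cacti and outerplanar graphs}
Each block with at least three vertices has a unique Hamilton cycle. Orient a derived block by directing this cycle; the single edge has one orientation. Oriented derived blocks have no nontrivial automorphism, so their cycle index sum is a series $L(s_1)$.

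For cacti, $L(y)=y/(1-y)$. For outerplanar graphs, decomposing along the inner face at the first edge of the cycle gives $L=y+L^2/(1-L)$, that is,
$$L(y)=\tfrac14\big(1+y-\sqrt{1-6y+y^2}\,\big).$$
In both cases $L'$ is infinite at the radius of convergence of $L$.

Every derived block has one or two orientations. So $L(y)/2\preceq B(y,z)$, by counting identity automorphisms, and $M(\lambda)\le L(\lambda\tau)$, by P\'olya's theorem. The first inequality and \eqref{eq:finite} show that $\tau$ is below the radius of convergence of $L$. The second then gives $M(\lambda)<\infty$ for some $\lambda>1$.

\subsection{Series-parallel graphs}
A \emph{network} is a connected graph with an ordered pair of unlabelled vertices, its poles, that becomes a $2$-connected series-parallel multigraph when an edge is added between the poles. Automorphisms must fix both poles. Let $\cD$ be the class of networks, and $\cS$ the subclass in which a cut-vertex separates the poles.

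We use the standard decomposition of networks~\cite{CFKS,GLLW}. A network is a nonempty parallel composition of members of $\cS$ and at most one edge. A member of $\cS$ splits at the first cut-vertex separating its poles. Thus
$$1+\cD=2\,\Set(\cS),\qquad \cS=(\cD-\cS)\cdot\cZ\cdot\cD .$$
Let $D(y,z)$ and $S(y,z)$ be the two cycle index sums evaluated at $(y,f(z^2),f(z^3),\ldots)$. Put $U=a^*$, where $a(z)=S(f(z),z)$. Then $D=2e^{S+U}-1$ and $S=F(S,y,z)$, where
$$F(w,y,z)=y\,\big(2e^{w+U(z)}-1-w\big)\big(2e^{w+U(z)}-1\big)$$
has nonnegative coefficients.

Labelling the poles of a network and joining both to a new distinguished vertex produces a derived block. This map is at most two-to-one, and automorphisms of the network extend to the block. Hence
\begin{equation}\label{eq:net}
\tfrac12\,y^2S(y,z)\preceq\tfrac12\,y^2D(y,z)\preceq B(y,z).
\end{equation}
By \eqref{eq:finite}, $S$ and $S_y$ are finite at $(\tau,\rho)$. In particular $a(\rho)<\infty$, so by \eqref{eq:star} the series $F$ converges for all $w$ and $y$ when $0\le z<\sqrt\rho$. The two parts of Lemma~\ref{lem:iter} now show that $S$, and hence $D$, converges beyond $(\tau,\rho)$.

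Finally, a derived block becomes a network when the distinguished vertex and one of its neighbours are taken as poles. By P\'olya's theorem,
$$M(\lambda)\le\lambda\tau\,Z_\cD\big(\lambda f(\rho),\lambda^2f(\rho^2),\ldots\big)\le\lambda\tau\,D(\lambda\tau,\lambda\rho),$$
which is finite for $\lambda>1$ close to $1$. This completes the proof of Theorem~\ref{thm:ex}.\qed

\end{document}
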